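\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\CF}{\mathcal F}
\newcommand{\CE}{\mathcal E}
\newcommand{\CN}{\mathcal N}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{On Steffens' theorem on the tangent bundle of Fano 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}
On a complex Fano manifold $X$ the ample divisor $-K_X$ gives a distinguished
notion of slope stability. A K\"ahler--Einstein metric makes $T_X$ polystable,
by Kobayashi and L\"ubke \cite{Lu}, but $T_X$ is often stable when there is no
such metric. For surfaces the question was answered by Fahlaoui \cite{Fa}:
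$T_X$ is always semistable, and it fails to be stable only for
$\PP^1\times\PP^1$ and $\FF_1$.

For 3-folds it was answered by Steffens \cite{St}. We give a new proof of his
two theorems, in the following form.

\begin{maintheorem}\label{main1}
Let $X$ be a Fano 3-fold and $\CF\subset T_X$ a destabilising subsheaf.
Then some contraction $f:X\to Y$ of an extremal face, either a conic bundle or
a Del Pezzo fibration, satisfies $\mu(T_{X/Y})\geq\mu(\CF)$.
In particular $T_{X/Y}$ is destabilising.
\end{maintheorem}

\begin{maintheorem}\label{main2}
Among Fano 3-folds with $b_2\geq2$, the tangent bundle is
\begin{center}
\begin{tabular}{ll}
unstable & for all members of 7 deformation classes,\\
semistable but not stable & for all members of 12 deformation classes,\\
stable & for all members of the other 69 classes.
\end{tabular}
\end{center}
\end{maintheorem}

The 19 exceptional classes are described in theorem \ref{list}. Steffens counts
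68 stable classes because the 88th family was added to the list of Mori and
Mukai \cite{MM} only in 2003.

The original proof runs through that list. The article \cite{St} treats some
sample families and refers to a dissertation for the others. We examine no list
of families: \cite{MM} is used only at the very end, to count deformation
classes. Our main tool is Mori's description of extremal rays on smooth
3-folds. A saturated destabilising subsheaf is a foliation, and by testing on
extremal curves we show that the determinant of its normal sheaf is nef, up to
an explicit correction. Vanishing theorems and Riemann--Roch then produce the
contraction. No algebraicity theorem for foliations is needed. Finally, the
slope inequality gives $-K_{X/Y}$ so many sections that $X$ can be identified.

Several ideas are borrowed. Lifting a twisted vector field to a derivation of a
section ring is the method of Wahl \cite{Wa}. Differentiating a twisted 1-form
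to obtain a subfoliation of larger slope is done by Loray, Pereira and Touzet
\cite[\S3]{LPT}. For regular foliations, the degree of the normal bundle on
rational curves was studied by Druel \cite{Dr}. The use of an extremal ray
which is positive on a given divisor is a standard device, see e.g.\
\cite{BCW}. The work closest in aim is that of Chen and Lai \cite{CL}, who
reprove and extend Fahlaoui's theorem by foliated minimal model theory. We also
mention Neumann's thesis \cite{Ne}, which relates the Harder--Narasimhan
filtration of $T_X$ to Mori fibrations, and Wuebben's computation \cite{Wu},
which recovers the toric part of theorem \ref{list}.

Our argument depends on the absence of small contractions in dimension 3.
Theorem \ref{main1} is false in higher dimensions, by examples of Kanemitsu
\cite{Ka} and of Reynolds (see \cite[\S1]{Wu}).

\section{Preliminaries}
Throughout, $X$ is a smooth Fano 3-fold over $\mathbb C$. Line bundles are
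written additively, and
\[
H=-K_X,\qquad V=H^3,\qquad \deg D=D\cdot H^2,\qquad
\mu(\CF)=\deg c_1(\CF)/\operatorname{rk}\CF .
\]
A subsheaf $\CF\subset T_X$ of rank 1 or 2 is \emph{destabilising} if
$\mu(\CF)\geq V/3$. Thus $T_X$ is stable if there is no such subsheaf. It is
\emph{unstable} if there is one with $\mu(\CF)>V/3$, and semistable otherwise.
The group $\operatorname{Pic}X$ is torsion free. Kodaira vanishing gives
$H^0(\Omega^p)=0$ for $p>0$ on every Fano manifold, and $h^0(D)=\chi(D)$ for nef
$D$. In particular $h^0(H)=V/2+3$.

By the cone and contraction theorems \cite{KMM}, the cone of curves of $X$ is
spanned by finitely many curves, and each face has a contraction $f:X\to Y$
with $Rf_*\OO_X=\OO_Y$. A line bundle of degree zero on the face is a pull-back
from $Y$. So a nef divisor is the pull-back of an ample divisor by a
contraction.

\begin{theorem}[Mori \cite{Mo}]\label{mori}
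The contraction of an extremal ray of $X$ is either of fibre type or
birational. In the first case it is a conic bundle, a map onto $\PP^1$ (then
$b_2=2$), or constant (then $b_2=1$). In the second case it contracts one prime
divisor $E$. It is then the blow-up of a smooth curve in a smooth 3-fold (type
E1), or it maps $E$ to a point as in the last three rows of the table below.
\end{theorem}

For a birational ray, $e$ denotes a fibre of $E$ in type E1 and a line in $E$
otherwise. We also use a general \emph{test curve} $\ell\simeq\PP^1$ in the
smooth locus of $E$. It is numerically proportional to $e$ in $X$.
\begin{center}
\begin{tabular}{llclcc}
type & $E$, $\OO_E(E)$ & $E\cdot e$ & $\ell$ & $(\ell^2)_E$ & $H\cdot\ell$\\
\hline
E1 & ruled surface & $-1$ & fibre & 0 & 1\\
E2 & $\PP^2$, $\OO(-1)$ & $-1$ & line & 1 & 2\\
E3, E4 & normal quadric, $\OO(-1)$ & $-1$ & conic & 2 & 2\\
E5 & $\PP^2$, $\OO(-2)$ & $-2$ & line & 1 & 1
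\end{tabular}
\end{center}

A rational curve is \emph{free} if $T_X$ is nef on its normalisation. Rational
curves through a very general point are free. A free curve $C$ has
$H\cdot C\geq2$ and moves in a family of dimension $H\cdot C$, whose general
member avoids any given closed set of codimension 2 \cite[II.3]{Ko}. A ray of
fibre type contains free curves through a general point, since the general
fibre is Fano.

\begin{theorem}[Ando, see {\cite[Theorem 4.1]{AW}}]\label{ando}
If all fibres of the contraction $f:X\to S$ of a face are curves, then $S$ is
smooth and $f$ is a conic bundle.
\end{theorem}

We recall the usual formulas for conic bundles, cf.\ \cite[Ch.~I]{Be}. Let $C$
be a general fibre and $\Delta$ the discriminant curve, which is reduced. The
map $f$ is smooth in codimension 1, so $T_{X/S}=\OO(H+f^*K_S)$. For
$\CE=f_*\OO(H)$, the 3-fold $X\subset\PP(\CE)$ is cut out by a section $q$ of
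$S^2\CE\otimes\OO(Q)$ for some divisor $Q$. Adjunction gives $Q=-K_S-\det\CE$,
and the determinant of $q$ gives $\Delta=2\det\CE+3Q$. Hence, for divisors
$B,B'$ on $S$,
\begin{equation}\label{conic}
\begin{gathered}
\det\CE=-3K_S-\Delta,\qquad Q=2K_S+\Delta,\\
\deg f^*B=-(4K_S+\Delta)\cdot B,\qquad H\cdot f^*B\cdot f^*B'=2B\cdot B'.
\end{gathered}
\end{equation}
If $f$ is a $\PP^1$-bundle and has a section with normal bundle $\CN$, then
$V=6K_S^2+2\CN^2$. Blowing up a smooth rational curve $\Gamma$ lowers $V$ by
$2H\cdot\Gamma+2$.

\begin{theorem}[Bott \cite{Bo}]\label{bott}
Let $\CF$ be an involutive subbundle of the tangent bundle of a complex
manifold $Y$. Along a smooth compact curve tangent to $\CF$, the Lie bracket
induces a holomorphic connection on $T_Y/\CF$. So $T_Y/\CF$ has degree $0$ on
this curve.
\end{theorem}

We need three consequences of Mori's theorem.

\begin{lemma}\label{movable}
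(1) A prime divisor on $X$ which is not nef is the exceptional divisor of a
ray. The moving part of any linear system is nef.

(2) Every contraction of $X$ onto a surface factors through a conic bundle.
\end{lemma}
\begin{proof}
(1) An effective divisor which is negative on a ray contains all curves of the
ray, and these sweep out at least a surface.

(2) Let $C$ be a general fibre, and let $f:X\to S$ contract the smallest face
containing $[C]$. The given contraction factors through $f$, and $S$ is a
surface. Suppose that $f^{-1}(s)$ contains a divisor. Pull back the members
through $s$ of a very ample system $|B|$. The resulting system has a fixed part
$Z\neq0$ with $f(Z)=s$. Its moving part $f^*B-Z$ is nef and vanishes on $C$,
hence on the whole face. So $Z$ is the pull-back of an effective Cartier
divisor on $S$, which is absurd. Now apply theorem \ref{ando}.
\end{proof}

\begin{lemma}\label{sections}
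Let $D\not\equiv0$ be nef. Then $h^0(D)\geq2$. If $h^0(D)=2$ and $2\deg D<V$,
then $D=f^*\OO(1)$ for a contraction $f:X\to\PP^1$.
\end{lemma}
\begin{proof}
Both claims are clear if the contraction defined by $D$ maps onto a curve,
since this curve is $\PP^1$. If $D$ is big, Riemann--Roch and
Kawamata--Viehweg vanishing give
\[
h^0(D)=2+\tfrac12D^2\cdot H-\chi(-D)=2+\tfrac12D^2\cdot H+h^0(K_X+D)>2 .
\]
In the remaining case $D=f^*B$ for a conic bundle $f:X\to S$, with $B$ nef and
big. By (\ref{conic}) we have $0<\deg D\leq-4K_S\cdot B$, so
$h^0(D)=\chi(B)=1+\frac12(B^2-K_S\cdot B)\geq2$. Equality forces
$B^2=-K_S\cdot B=1$. The Hodge index theorem then gives
$2V=(D^2\cdot H)V\leq(\deg D)^2\leq4\deg D$.
\end{proof}

\begin{lemma}\label{negative}
Let $E'$ be an exceptional divisor of type E1. Let $P\not\supset E'$ be a
smooth, possibly disconnected, surface meeting $E'$. Assume that
$P\cdot\sigma<0\leq(\sigma^2)_P$ for every component $\sigma$ of $P\cap E'$.
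Then the divisor $P|_{E'}$ is a section of the ruled surface $E'$, with
multiplicity one and negative self-intersection.
\end{lemma}
\begin{proof}
Each $\sigma$ meets the effective divisor $P|_{E'}$ negatively, so
$(\sigma^2)_{E'}<0$. A ruled surface carries at most one negative curve, and it
is a section. If the multiplicity were at least 2, then $P$ and $E'$ would be
tangent along $\sigma$, and $(\sigma^2)_P=(\sigma^2)_{E'}<0$.
\end{proof}

\section{Destabilising subsheaves and the case $b_2=1$}
In this section $b_2(X)$ is arbitrary. Saturation does not decrease the slope,
so we consider only saturated subsheaves of $T_X$. They are subbundles outside
a closed set $\Sigma$ of codimension at least 2.

\begin{proposition}\label{rank1}
Let $L\subset T_X$ be saturated of rank one, with $3\deg L\geq V$. Then
$L=T_{X/S}$ for a conic bundle $X\to S$ with $-K_S$ nef and big.
\end{proposition}
\begin{proof}
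The sheaf $L$ is invertible and involutive. Put $M=H-L=\det(T_X/L)$.

\emph{$M$ is nef.} Outside $\Sigma$ it is a quotient of $\bigwedge^2T_X$. So it
is nonnegative on general free curves, hence on rays of fibre type. Let $\ell$
be a test curve of a birational ray, and suppose $L\cdot\ell>H\cdot\ell$. By the
table, $L\cdot\ell$ exceeds both $E\cdot\ell$ and $(\ell^2)_E$. Hence the nonzero
map $L|_\ell\to T_X|_\ell$ takes values in $T_\ell$. As $L\cdot\ell\geq2$, it is
an isomorphism onto $T_\ell$. Thus $\ell$ avoids $\Sigma$ and is tangent to $L$.
Theorem \ref{bott} gives $M\cdot\ell=0$, a contradiction.

\emph{$M$ is not big.} Suppose it is. Then $H^1(-L)=H^1(K_X+M)=0$. The inclusion
$L\subset T_X$ defines a derivation $\partial:\OO_X\to\OO(-L)$. If a line bundle
$A$ has transition functions $a_{ij}$, the cocycle $\partial a_{ij}/a_{ij}$ is a
coboundary. So $A$ has a connection along $L$, that is, an operator
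$\nabla:\OO(A)\to\OO(A-L)$ satisfying Leibniz' rule for $\partial$. Choose such
connections on $H$ and $L$. They induce connections on all $mH-kL$. Fix $m$ with
$mH$ very ample and consider
\[
\nabla^{3m}:H^0(mH)\longrightarrow H^0(m(H-3L)).
\]
Since $\deg(H-3L)\leq0$, the target is zero unless $H\sim3L$. In that case $X$
would be a smooth quadric and $L=\OO(1)$ by \cite{KO}, whereas a smooth quadric
has $H^0(T_X(-1))=0$. Hence $\nabla^{3m}$ vanishes on $H^0(mH)$.

Let $U$ be a small disc in the leaf through a very general point $x$. Trivialise
$H|_U$ and $L|_U=T_U$ by flat sections, and choose a coordinate $t$ for which the
second one is $d/dt$. Then $\nabla$ becomes $d/dt$. So every section of $mH$
restricts to a polynomial in $t$ of degree less than $3m$. Therefore $U$ lies on
a rational curve $C$ with $H\cdot C<3$. This curve is free, so $H\cdot C=2$. The
free curves of degree 2 which meet $\Sigma$ form families of dimension at most
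1, so none of them passes through $x$. Hence $L$ is a subbundle along $C$, and on
the normalisation it contains the tangent bundle. Thus $L\cdot C\geq2$ and
$M\cdot C\leq0$. This is impossible for a big divisor and a curve through a
general point.

\emph{Conclusion.} The contraction defined by $M$ has a general fibre $G$ of
dimension $k\geq1$, and $L|_G=-K_G$ is ample. The normal bundle of $G$ is
trivial, so $L|_G\subset T_G$. This gives a nonzero section of
$T_G\otimes K_G=\Omega_G^{k-1}$, whence $k=1$. By lemma \ref{movable}, $L=T_{X/S}$
for a conic bundle $f:X\to S$. Since $M=-f^*K_S$ defines a contraction onto a
surface, $-K_S$ is nef and big.
\end{proof}

A saturated subsheaf $\CF\subset T_X$ of rank two is the kernel of a form
$\omega\in H^0(\Omega^1_X\otimes N)$ with zero set $\Sigma$, where
$N=H-c_1(\CF)$. It is destabilising if and only if $3\deg N\leq V$. In that case
$\omega$ is integrable, because $\omega\wedge d\omega$ is a section of $2N-H$,
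which has negative degree.

\begin{lemma}\label{strict}
Let $\omega$ be an integrable 1-form with values in a line bundle $N$ on a smooth
3-fold. Let $\ell\simeq\PP^1$ lie in the smooth locus of a surface $E$, with
$(\ell^2)_E\geq0$, and not in the zero set of $\omega$. If $N\cdot\ell<0$, then
$\omega$ vanishes on $T_E|_\ell$, and $E\cdot\ell<N\cdot\ell$.
\end{lemma}
\begin{proof}
The bundle $T_E|_\ell$ is nef, so $\omega$ vanishes on it and induces a nonzero
map $\OO_\ell(E)\to N|_\ell$. If this were an isomorphism, $\omega$ would have no
zero on $\ell$, and theorem \ref{bott} would give $N\cdot\ell=0$.
\end{proof}

\begin{lemma}\label{nef}
Let $\omega\in H^0(\Omega^1_X\otimes N)$ be integrable, with zeros in codimension
at least 2. Let $P$ be the sum of the exceptional planes of type E5 with
$N\cdot e=-1$. Then $N-P$ is nef and not numerically trivial.
\end{lemma}
\begin{proof}
As before, $N$ is nonnegative on rays of fibre type. If $N$ is negative on a
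birational ray, lemma \ref{strict} gives $E\cdot e<N\cdot e<0$, so $E$ is a
component of $P$. These planes belong to different rays, hence are disjoint, and
$(N-P)\cdot e=1$ on each of them. If $P=0$, then $N\not\equiv0$ because
$H^0(\Omega^1_X)=0$. So $N-P\not\equiv0$ in any case.

It remains to test $N-P$ on a ray $R'$ which is positive on some component $E$ of
$P$. A surface mapped to a point by the contraction of $R'$ would meet $E$ in a
curve belonging to both rays. So $R'$ gives a conic bundle or has type E1.

Suppose that $R'$ gives a conic bundle, with general fibre $C$, and put
$m=E\cdot C$. The plane $E$ dominates the base, so $b_2(X)=2$ and $P=E$. The
divisor $mH-2E$ comes from the base, so its cube is zero. With $H^2\cdot E=1$,
$H\cdot E^2=-2$ and $E^3=4$, this reads $2V+1=(1+4/m)^3$. So $1+4/m$ is an odd
integer, and $m\leq2$. On the other hand, $C$ meets $E$ transversally at points
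where $\ker\omega=T_E$. Thus $\omega:T_C\to N|_C$ is nonzero, and
$N\cdot C\geq2\geq P\cdot C$.

Suppose that $R'$ has type E1, with contraction $\pi:X\to Y$, exceptional divisor
$E'$ and fibre $e'$. We know that $N\cdot e'\geq0$, and lemma \ref{negative} gives
$P\cdot e'=E\cdot e'=1$. So we only have to exclude $N\cdot e'=0$. In that case $N$
and $\omega$ descend to $Y$. By lemma \ref{negative}, $\pi$ embeds $E$ as a plane,
whose normal bundle has degree $(E+E')\cdot e\geq-1=N\cdot e$. This contradicts
lemma \ref{strict} on $Y$.
\end{proof}

For a contraction $X\to\PP^1$ we write $F$ for a general fibre. It is a Del Pezzo
surface of degree $d=K_F^2=\deg F$.

\begin{proposition}\label{rank2}
Let $\CF\subset T_X$ be saturated and destabilising of rank two. Then $T_X$ has a
subsheaf of rank one and slope at least $\mu(\CF)$, or $\CF=T_{X/\PP^1}$ for a
contraction $X\to\PP^1$ and $\mu(\CF)=(V-2d)/2$.
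\end{proposition}
\begin{proof}
Lemmas \ref{nef} and \ref{sections} give $h^0(N)\geq2$. For $0\neq s\in H^0(N)$
consider
\[
s^2\,d(\omega/s)=s\,d\omega-ds\wedge\omega\ \in\
H^0(\Omega^2_X\otimes\OO(2N))=\operatorname{Hom}(\OO(H-2N),T_X).
\]
If one of these maps is nonzero, we are in the first case, since
$V-2\deg N\geq(V-\deg N)/2=\mu(\CF)$.

Otherwise all the forms $\omega/s$ are closed. Then $d(s/s')\wedge\omega=0$ for any
two nonzero sections, so $|N|$ maps $X$ onto a curve. As $h^1(\OO_X)=0$, the Stein
factorisation is a rational map $u:X\dashrightarrow\PP^1$ with irreducible general
fibre $F$. All the ratios $s/s'$ are rational functions of $u$. Since $N-F$ is
effective, so are the ratios of sections of $F$, and therefore $h^0(F)=2$.
Moreover $F$ is nef by lemma \ref{movable}, and $2\deg F\leq2\deg N<V$. By lemma
\ref{sections}, $u$ is a contraction. As $du\wedge\omega=0$, we have
$\CF=T_{X/\PP^1}$.

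Thus $N=2F-W$, where $W=\sum_t\bigl(F_t-(F_t)_{\rm red}\bigr)$ is the divisorial
part of the zeros of $du$. The nef divisor $N-P=2F-W-P$ has
$(N-P)\cdot F\cdot H\leq0$. By the Hodge index theorem it is proportional to $F$,
hence a pull-back from $\PP^1$. It is then trivial on every plane, so $P=0$.
Consequently $W$ is a sum of whole fibres, which forces $W=0$.
\end{proof}

Propositions \ref{rank1} and \ref{rank2} prove theorem \ref{main1}. We record the
result numerically.

\begin{corollary}\label{AB}
If $T_X$ is not stable, then $X$ has
\begin{enumerate}
\item[(A)] a contraction onto $\PP^1$ with $V\geq6d$, or
\item[(B)] a conic bundle $f:X\to S$ with $-K_S$ nef and big and
$2V\geq3\deg M$, where $M=-f^*K_S$.
\end{enumerate}
If $T_X$ is unstable, then (A) or (B) holds with strict inequality.
\end{corollary}

\begin{corollary}
If $b_2(X)=1$, then $T_X$ is stable.
\end{corollary}

\section{Fano 3-folds with $b_2\geq2$}
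We write $V_7=\PP(\OO\oplus\OO(1))\to\PP^2$ for the blow-up of $\PP^3$ in a point,
and $\widetilde\PP$ for the blow-up of $\PP^3$ in a line. The numbering below
agrees with \cite[Theorem 3.1]{St}.

\begin{theorem}\label{list}
Let $X$ be a Fano 3-fold.

\noindent i) $T_X$ is semistable but not stable exactly when $X$ is
\begin{enumerate}
\item[(1)] $\widetilde\PP$;
\item[(2)] obtained from $\PP^3$ by blowing up two skew lines, and then two fibres
of one of the two exceptional divisors; or
\item[(3)] $S\times\PP^1$ for a Del Pezzo surface $S$.
\end{enumerate}
ii) $T_X$ is unstable exactly when $X$ is
\begin{enumerate}
\item[(1)] $V_7$;
\item[(2)] $\PP(\OO\oplus\OO(2))$ over $\PP^2$;
\item[(3)] $V_7$ blown up in a line of its exceptional plane;
\item[(4)] $\widetilde\PP$ blown up in one fibre of its exceptional divisor
(equivalently, $V_7$ blown up in the strict transform of a line through the
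point);
\item[(5)] $\PP(\OO\oplus\OO(1,1))$ over $\PP^1\times\PP^1$;
\item[(6)] $\PP^1\times\FF_1$ blown up in the $(-1)$-curve of a fibre
$\{t\}\times\FF_1$; or
\item[(7)] $\widetilde\PP$ blown up in two fibres of its exceptional divisor.
\end{enumerate}
iii) In all other cases $T_X$ is stable.
\end{theorem}

We first classify case (A) of corollary \ref{AB}. Then we show that case (B)
reduces to (A), with three exceptions.

\subsection*{Del Pezzo fibrations}

\begin{proposition}\label{A}
Let $f:X\to\PP^1$ be a contraction. If $V=6d$, then $X$ is in list i). If $V>6d$,
then $X$ is one of ii)(4)--(7).
\end{proposition}
\begin{proof}
\emph{Step 1. A product or an exceptional quadric.}
We have $h^0(H)=V/2+3\geq3(d+1)$ and $h^0(-K_F)=d+1$. Restricting twice to $F$
gives $h^0(H-2F)\geq d+1$. Choose a ray on which $F$ is positive. The map $f$ is
finite on the fibres of its contraction $g$, so $g$ is a conic bundle or has type
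E1.

If $g:X\to S$ is a conic bundle, then $(H-2F)\cdot C\geq0$ gives $F\cdot C=1$. So
$(g,f):X\to S\times\PP^1$ is finite and birational, hence an isomorphism, and
$V=6d$.

Now let $g$ blow up a curve $\Gamma$, with exceptional divisor $E$. Put
$m=F\cdot e\geq1$ and $\gamma=E|_F$. Since $(H-2F)\cdot e<0$, every section of
$H-2F$ vanishes on $E$. But $|-K_F|$ has no fixed curve, so the restriction
$H^0(H-2F)\to H^0(-K_F)$ is not onto. By the dimension count it has a kernel, that
is, $H-3F$ is effective. As $(H-3F)\cdot e=1-3m$, the divisor $H-3F-(3m-1)E$ is
effective, and so is its restriction $-K_F-(3m-1)\gamma$ to a general $F$.

The space $N_1(F)$ is spanned by nef curves of anticanonical degree at most 3:
pull-backs of lines from $\PP^2$ and fibres of rulings. One of them meets $\gamma$
positively. Hence $3m-1\leq3$, so $m=1$. It follows that
$E\simeq\Gamma\times\PP^1$ and $\gamma\simeq\Gamma$. The genus of $\gamma$ is
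$h^0(K_F+\gamma)$, which is zero because $-K_F-2\gamma$ is effective. So the
following holds.
\begin{quote}
$(*)$ $X$ is Fano, $f:X\to\PP^1$ is a contraction, and $H-3F$ is effective. There
is a surface $E\simeq\PP^1\times\PP^1$ in $X$ whose rulings $e,\gamma$ satisfy
$F\cdot e=1$, $F\cdot\gamma=0$ and $E\cdot e=-1$.
\end{quote}
We now describe all triples $(X,f,E)$ satisfying $(*)$, without assuming
$V\geq6d$. Put $c=E\cdot\gamma$. Adjunction gives $H\cdot e=1$ and
$H\cdot\gamma=c+2$. Hence $H-3F-2E$ is effective and $c\geq-1$. If $b_2\geq3$,
choose a ray $R'$ on which $E$ is positive. It is birational or gives a conic
bundle.

\smallskip
\emph{Step 2. Blowing down.}
Let $R'$ be birational, with exceptional divisor $E'$. Then $E'\neq E$, and $E'$
meets $E$. If $E'$ were mapped to a point, $F$ would vanish on $R'$. Then
$E\cap E'$ would consist of curves $\gamma$. These would lie in $R'$ and have
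$E'\cdot\gamma=0$, which is absurd. So $R'$ has type E1, with fibre $e'$.

If $E'\cdot e>0$, then $E$, $E'$ and all other prime divisors are nonnegative on
$e+e'$. This contradicts $(H-3F)\cdot(e+e')\leq-1$. Hence $E'\cdot e=0$, and
$E\cap E'$ consists of curves $e$. By lemma \ref{negative}, $E|_{E'}$ is a single
such curve $e_0$, the negative section of $E'$. On a ruled surface with a negative
section, a nef class of square zero is a multiple of the fibre. So $F\cdot e'=0$.

Thus $f$ descends along the contraction $\pi:X\to X'$ of $R'$. The surface $E$ maps
isomorphically into $X'$, and the centre of $\pi$ is the image of $e_0$. The divisor
$-\pi^*K_{X'}=H+E'$ is positive on $e_0$ and on all curves not contained in $E'$.
So it is nef and vanishes only on $R'$, and $X'$ is Fano. Since $\pi^*\pi(E)=E+E'$,
condition $(*)$ holds on $X'$, with $(V,d,c)$ replaced by $(V+4,d+1,c+1)$.

\smallskip
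\emph{Step 3. The end of the process.}
After $k\geq0$ such steps we reach a triple $(X_0,f,E)$ for which $b_2=2$ or $R'$
gives a conic bundle. Let $V_0,d_0,c_0$ be its invariants.

Let $b_2(X_0)=2$. By lemma \ref{movable}, $E$ is the exceptional divisor of the ray
not contracted by $f$. As in Step 1 this ray has type E1, with fibres $e$. Let
$\pi:X_0\to Y$ be its contraction. Then $b_2(Y)=1$, and $-K_Y-3\pi_*F$ is effective.
By the Kobayashi--Ochiai theorem \cite{KO}, $Y$ is $\PP^3$ or a quadric $Q_3$, and
$F+E=\pi^*\OO(1)$. Since $F^2\equiv0$, the centre is a line or a conic respectively.
So $(V_0,d_0,c_0)$ is $(54,9,1)$ or $(40,8,2)$.

Let $R'$ give a conic bundle $g:X_0\to S$. From $(H-3F-2E)\cdot C\geq0$ we get
$E\cdot C=1$ and $F\cdot C=0$. As $E$ is $g$-ample, $g$ is a $\PP^1$-bundle. The
birational map $E\to S$ is an isomorphism, since $E$ has no negative curve. So
$V_0=48-4c_0$ and $d_0=8$. Moreover $X_0$ is the projectivisation of an extension
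\[
0\to\OO_S\to g_*\OO(E)\to\OO_E(E)\to0,\qquad \OO_E(E)=\OO(-1,c_0).
\]
For $c_0\leq1$ this splits, because $H^1(\OO(1,-c_0))=0$, and so $c_0$ determines the
pair $(X_0,E)$.

\smallskip
\emph{Step 4. The list.}
We recover $X$ from $X_0$ by blowing up $k$ curves $e\subset E$ in turn. They are
distinct: blowing up the same one twice would make the anticanonical degree zero on
the fibres of its first exceptional divisor. By Step 2,
\[
k\leq c_0+1,\qquad V-6d=V_0-6d_0+2k .
\]
The table shows all solutions of $V-6d\geq0$.
\begin{center}
\begin{tabular}{lcccl}
$X_0$ & $c_0$ & $V-6d$ & $k$ & $X$\\
\hline
$\widetilde\PP$ & 1 & $2k$ & $0,1,2$ & i)(1), ii)(4), ii)(7)\\
$Q_3$ blown up in a conic & 2 & $2k-8$ & none & \\
$\PP(\OO\oplus\OO(1,1))$ & $-1$ & $2k+4$ & $0$ & ii)(5)\\
$\PP^1\times\FF_1$ & 0 & $2k$ & $0,1$ & i)(3), ii)(6)\\
$\PP^3$ blown up in two skew lines & 1 & $2k-4$ & $2$ & i)(2)\\
other $\PP^1$-bundles & $\geq2$ & $2k-4c_0$ & none &
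\end{tabular}
\end{center}
This proves the proposition.
\end{proof}

\subsection*{Conic bundles}

\begin{proposition}\label{B}
In case (B) of corollary \ref{AB}, either $X$ is one of ii)(1)--(3), or $X$ has a
contraction onto $\PP^1$ with $4d\leq\deg M$.
\end{proposition}
\begin{proof}
Put $L=T_{X/S}=H-M$. By (\ref{conic}), $\deg M=4K_S^2+K_S\cdot\Delta$.

\smallskip
\emph{Step 1. We have $h^0(L)\geq3-\frac14K_S\cdot\Delta\geq3$.}
Since $f_*L=\CE\otimes K_S$, Riemann--Roch on $S$ and $2V\geq3\deg M$ give
\[
\chi(f_*L)=\chi(\CE)+K_S\cdot\det\CE
=\tfrac12V+3-3K_S^2-K_S\cdot\Delta\geq3-\tfrac14K_S\cdot\Delta .
\]
By Serre duality it suffices to show $\operatorname{Hom}(\CE,\OO_S)=0$. The Hodge
index theorem gives $(\deg M)^2\geq2K_S^2V\geq3K_S^2\deg M$. So $\deg M\geq3K_S^2$,
that is, $-K_S\cdot(2K_S+\Delta)\leq-K_S^2<0$. Hence $H^0(2K_S+\Delta)=0$. A nonzero
map $\CE\to\OO_S$ would therefore annihilate the equation $q$ and define a rational
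section of $f$. Over a general ample curve this section would be a curve in $X$ of
$H$-degree at most $0$, which is impossible.

\smallskip
\emph{Step 2. The fixed part is vertical.}
Write $|L|=|D|+Z$, where the moving part $D$ is nef. Assume that no component of $Z$
dominates $S$. For a general very ample curve $B$ put $G=f^*B$. By (\ref{conic}),
$L^2\cdot G=-\Delta\cdot B$. Hence
\[
0\leq D^2\cdot G\leq D\cdot L\cdot G=-\Delta\cdot B-Z\cdot H\cdot G .
\]
So $\Delta=0$ and $Z=0$. Thus $L$ is nef and $L^2\cdot G=0$. The contraction $g$
defined by $L$ maps the irreducible surface $G$ onto a curve, which equals $g(C)$ for
each fibre $C\subset G$. Two general fibres lie in a common $G$, so $g(X)$ is a
curve. Then $L=g^*\OO_{\PP^1}(k)$, with $k\geq2$ by Step 1. As $L\cdot C=2$, the map
$g|_C$ has degree one. Therefore $(f,g):X\to S\times\PP^1$ is birational. It is finite
because $H=L+M$ is a pull-back. So $X\simeq S\times\PP^1$ and $4d=4K_S^2=\deg M$.

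\smallskip
\emph{Step 3. A fixed component $E$ dominates $S$.}
Here $h^0(E)=1$. By lemmas \ref{sections} and \ref{movable}, $E$ is the exceptional
divisor of a ray. By adjunction, $(L-E)|_E=-(K_E-f^*K_S)$ is minus the ramification
divisor of $E\to S$, so its space of sections has dimension at most one. Thus
\[
h^0(L-2E)\geq h^0(L-E)-1=h^0(L)-1\geq2 .
\]
Intersecting with $C$ gives $E\cdot C=1$. So $E\to S$ is birational, and the members of
$|L-2E|$ are vertical.

By theorem \ref{mori}, $E\to S$ is an isomorphism or the blow-down $\FF_1\to\PP^2$. In
the latter case $e$ maps to a line, and $(L-2E)\cdot e=1-3+2=0$. But a member of
$|L-2E|$ through a general point contains the full preimage of a plane curve. It
therefore meets a general $e$ without containing it, a contradiction. So $E$ is a
section, and $S$ is $\PP^2$ or some $\FF_n$.

Identify $E$ with $S$ and put $A=-E|_E=(L-2E)|_E$. Restriction to $E$ is injective on
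$H^0(L-2E)$. Each singular fibre is a pair of lines, and $L-2E$ has degree $-1$ on the
line meeting $E$. So the restricted sections vanish on $\Delta$. We obtain
\begin{equation}\label{last}
h^0(S,A-\Delta)\geq2-\tfrac14K_S\cdot\Delta,\qquad -K_S-A=H|_E\ \text{ is ample.}
\end{equation}

Let $S=\PP^2$. By (\ref{last}) the degrees of $A$ and $\Delta$ are $(1,0)$, $(2,0)$ or
$(2,1)$. A $\PP^1$-bundle over $\PP^2$ with a section is split, so the first two cases
are ii)(1) and ii)(2). In the third case the two components of a singular fibre span
the face contracted by $f$. The one meeting $E$ spans a ray of type E1. Its contraction
yields a $\PP^1$-bundle in which $E$ becomes a section with normal bundle $\OO(-1)$, and
the centre is a line in this section. This is ii)(3).

Let $S=\FF_n$, with fibre $\phi$ and minimal section $\sigma$, and take $F=f^*\phi$.
Then $M=2f^*\sigma+(n+2)F$. So $\deg M\geq4d$ holds for $n\geq2$, and for $n=0$ if we
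choose the ruling with the smaller $d$. For $n=1$, ampleness of $-K_S-A$ shows that
$\sigma+\phi-A$ is effective. The system $|\sigma+\phi|$ is a net without base points.
So $\Delta\neq0$ would give $h^0(A-\Delta)\leq2$, contrary to (\ref{last}). Hence
$\Delta=0$, and $\deg M=32=4d$ by (\ref{conic}).
\end{proof}

\begin{proof}[Proof of theorem \ref{list}]
In the second alternative of proposition \ref{B} we have $2(V-6d)\geq2V-3\deg M$. So (A)
holds, and it holds strictly if (B) does. By corollary \ref{AB} and propositions \ref{A}
and \ref{B}, if $T_X$ is not stable then $X$ is in list i) or ii), and if $T_X$ is
unstable then $X$ is in list ii).

Conversely, ii)(1)--(3) are conic bundles over $\PP^2$ with
$(V,\deg M)=(56,36)$, $(62,36)$, $(50,33)$. Hence $\mu(T_{X/\PP^2})=V-\deg M>V/3$. By the
table, and by the second projection in the case of a product, each of the other 3-folds
has a contraction onto $\PP^1$ with $V=6d$ in list i) and $V>6d$ in list ii). For any
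such contraction $\mu(T_{X/\PP^1})\geq(V-2d)/2$. So $T_X$ is not stable in list i), and
it is unstable in list ii).

Finally, the two lists are disjoint. In list i) the degree $V$ is divisible by 6, while
in list ii) it is $56,62,50,50,52,44,46$. Hence $T_X$ is semistable in list i).
\end{proof}

\begin{proof}[Proof of theorem \ref{main2}]
By \cite{MM} there are 88 deformation classes with $b_2\geq2$. List ii) consists of the
members of the classes 2-35, 2-36, 3-29, 3-30, 3-31, 4-11 and 4-12. List i) consists of the
members of 2-33, of 5-2, and of the ten classes of products. This leaves 69 classes.
\end{proof}

\end{document}
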